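\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newenvironment{Proof}[1][Proof]{\par\noindent\textsc{#1.} }{\hspace{8mm}\mbox{\textsc{qed}}\medskip}

\newcommand{\FTD}{\mathop{\mathit{FTD}}}
\newcommand{\FdT}{\mathop{\mathit{FDT}}}
\newcommand{\td}{\mathop{\mathit{td}}}
\newcommand{\disjTau}{\mathop{\mathit{disj}_\tau}}
\newcommand{\avg}{\mathop{\mathrm{avg}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Integrality Gap of Thoroughly Distributed Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
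\maketitle

\begin{abstract}
We compare the total domatic number $\td(G)$, the largest number of disjoint
total dominating sets of a graph $G$, with its fractional version $\FTD(G)$.
Goddard and Henning asked how large $\FTD(G)$ can be when $\td(G)=1$; the
largest value they knew was $7/3$. We show that for graphs of order $n$ the
answer is $(1+o(1))\log_2 n$, and that this is also the largest possible ratio
$\FTD(G)/\td(G)$. More generally, for fixed $k\ge 2$, the maximum of $\FTD(G)$
subject to $\td(G)<k$ is $(1+o(1))\ln n/\ln\frac{k}{k-1}$. The same formula
holds with the maximum degree in place of the order, even for graphs of any
prescribed girth. These results come from a theorem on hypergraphs: there are
non-$2$-colorable hypergraphs with only $2^{(1+o(1))f}$ edges whose transversals
have a fractional packing of value $f$.
\end{abstract}

\section{Introduction}

We consider finite simple graphs without isolated vertices. A set of vertices
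is \emph{total dominating} if every vertex has a neighbor in it. The
\emph{total domatic number} $\td(G)$, introduced by Cockayne et
al.~\cite{CDH}, is the maximum number of pairwise disjoint total dominating sets
of $G$. So $\td(G)\ge k$ exactly when the vertices can be $k$-colored with all
colors present in each open neighborhood. Such colorings are called
\emph{coupon colorings} in~\cite{CKTV} and \emph{thoroughly distributed}
in~\cite{GH}.

Goddard and Henning~\cite{GH} introduced the fractional relaxation. For a
nonempty family $\cF$ of total dominating sets, with repetitions allowed, let
$r_\cF$ be the largest number of members that contain a common vertex. The
\emph{fractional total domatic number} is
\[
 \FTD(G)=\sup_\cF\,\frac{|\cF|}{r_\cF}.
\]
They observed that $\td(G)\le\FTD(G)\le\delta(G)$, where $\delta(G)$ is the
minimum degree. Their paper ends with three problems. The first, whether every
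planar triangulation of order at least $4$ has $\td\ge2$, was settled by Francis
et al.~\cite{FIJR}. The second, whether every cubic graph has $\FTD\ge2$, was
settled by Henning and Yeo~\cite{HY}. The third asks for the relationship
between the two parameters, and in particular how large $\FTD(G)$ can be when
$\td(G)=1$. Their best example was the Heawood graph, with value $7/3$, and we
are not aware of a later improvement.

In this paper we solve the third problem asymptotically. For an integer
$k\ge2$, put
\[
 \lambda_k=\ln\frac{k}{k-1}.
\]

\begin{theorem}\label{t:main}
Fix $k\ge2$. The maximum of $\FTD(G)$ over graphs $G$ of order $n$ with
$\td(G)<k$ is $(1+o(1))(\ln n)/\lambda_k$, and this value is achieved by
connected bipartite graphs. In particular, the maximum over graphs with
$\td(G)=1$ is $(1+o(1))\log_2 n$.
\end{theorem}

\begin{theorem}\label{t:ratio}
Every graph $G$ of order $n$ satisfies $\FTD(G)\le\td(G)\log_2(11n)$. The
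maximum of $\FTD(G)/\td(G)$ over graphs of order $n$ is $(1+o(1))\log_2n$.
\end{theorem}

\begin{theorem}\label{t:girth}
Fix $k\ge2$ and $g\ge3$. The supremum of $\FTD(G)$ over graphs $G$ with girth at
least $g$, maximum degree at most $\Delta$, and $\td(G)<k$ is
$(1+o(1))(\ln\Delta)/\lambda_k$ as $\Delta\to\infty$.
\end{theorem}

The upper bounds use only the inequality $\FTD(G)\le\delta(G)$ and a random
coloring. Arguments of this kind go back to Erd\H{o}s~\cite{E63} and to
Erd\H{o}s and Lov\'asz~\cite{EL}, and were applied to domatic problems by Feige
et al.~\cite{FHKS} and Chen et al.~\cite{CKTV}. Our contribution is the matching
lower bounds. They show that, as a sufficient condition for $\td(G)\ge k$, a
lower bound on $\FTD(G)$ is asymptotically no stronger than the same lower bound
on the minimum degree.

Graphs with $\td(G)=1$ and large minimum degree have been known since
Zelinka~\cite{Z}, and Chuet et al.~\cite{CDLPZ} give examples of large girth.
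But large minimum degree does not make $\FTD(G)$ large: Zelinka's graphs have
$\FTD(G)<2$, as computed in~\cite{GH}. We therefore build the fractional packing
into the construction. Vertices of a hypergraph are small subsets of a ground
set, and edges are covers of the ground set. Related set systems appear in
hardness proofs for hypergraph coloring; see Dinur et al.~\cite{DRS} and
Guruswami and Lee~\cite{GL}. The difficulty is to find one random cover that
misses a color, under every coloring, about as often as independently chosen
sets would. We achieve this by adding to the sets some extra points, whose
distribution is supplied by Brouwer's fixed point theorem.

The paper is arranged as follows. Section~2 contains the upper bounds. In
Section~3 we pass to hypergraphs and deduce Theorems~\ref{t:main}
and~\ref{t:ratio} from a statement about random covers, which is proved in
Section~4. Section~5 treats graphs of large girth. Section~6 lists some open
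problems, among them a conjecture of~\cite{GH} on planar triangulations that we
do not settle.

\section{Preliminary Observations and Upper Bounds}

Throughout, $[M]=\{1,\dots,M\}$. We begin with three standard estimates.

\begin{observation}\label{o:union}
If $G$ has order $n$ and $\td(G)<k$, then $\FTD(G)\le \ln(kn)/\lambda_k$.
\end{observation}
\begin{Proof}
Let $\delta=\delta(G)$. Color the vertices independently and uniformly with $k$
colors. A given neighborhood misses a given color with probability at most
$e^{-\lambda_k\delta}$. Some neighborhood always misses some color, so
$kne^{-\lambda_k\delta}\ge1$. Now use $\FTD(G)\le\delta$.
\end{Proof}

\begin{observation}\label{o:local}
Fix $k\ge 2$. If $G$ has maximum degree at most $\Delta$ and $\td(G)<k$, then
$\FTD(G)\le(1+o(1))(\ln\Delta)/\lambda_k$.
\end{observation}
\begin{Proof}
Select $\delta=\delta(G)$ neighbors of each vertex, and color at random as
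before. Each selected set misses some color with probability at most
$ke^{-\lambda_k\delta}$, and it meets fewer than $\delta\Delta$ other selected
sets. By the Local Lemma~\cite{EL}, we must have
$e\cdot ke^{-\lambda_k\delta}\cdot\delta\Delta>1$. That is,
$\lambda_k\delta-\ln\delta<\ln(ek\Delta)$, and the bound follows.
\end{Proof}

\begin{observation}\label{o:ratio}
If $G$ has order $n$, then $\FTD(G)\le\td(G)\log_2(11n)$.
\end{observation}
\begin{Proof}
Let $k=\td(G)+1$. By concavity, $\lambda_k\ge(\ln2)/(k-1)$, so
Observation~\ref{o:union} gives the result when $k\le11$. Assume $k\ge12$, and
put $K=\lceil1.2k\rceil\le1.4(k-1)$. Suppose $\delta(G)\ge K\ln(10n)$. In a
random $K$-coloring, each color class fails to be total dominating with
probability at most $ne^{-\delta(G)/K}\le1/10$. Hence some coloring has at least
$0.9K\ge k$ total dominating classes, a contradiction. Thus
$\FTD(G)\le\delta(G)<1.4(k-1)\ln(10n)<(k-1)\log_2(10n)$.
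\end{Proof}

\section{Hypergraphs}

A \emph{transversal} of a hypergraph $H$ is a set of vertices that meets every
edge. As in~\cite{GH}, we write $\disjTau(H)$ for the maximum number of disjoint
transversals, and $\FdT(H)$ for the supremum of $|\cF|/r_\cF$ over families
$\cF$ of transversals. Thus $\disjTau(H)<k$ if and only if, under every
$k$-coloring of the vertices, some edge misses a color. For $k=2$ this says that
$H$ is not $2$-colorable.

\subsection{Covers}

For integers $M\ge L\ge2$, let $\cV=\cV(M,L)$ be the family of all subsets of
$[M]$ with at most $L$ elements. Note that $|\cV|\le(M+1)^L$. We call the
elements of $[M]$ \emph{points}. A \emph{cover} is a subfamily of $\cV$ whose
union is $[M]$. Any family $\cE$ of covers is the edge set of a hypergraph
$(\cV,\cE)$.

\begin{observation}\label{o:stars}
If $\cE$ is a nonempty family of covers, then $\FdT(\cV,\cE)\ge M/L$.
\end{observation}
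\begin{Proof}
For each point $i$, the \emph{star} $S_i=\{A\in\cV: i\in A\}$ meets every cover.
Each member of $\cV$ lies in at most $L$ of the $M$ stars.
\end{Proof}

For example, take $L=2$ and let $\cE$ consist of all covers. Color the sets red
and blue. Either the red pairs form a cover, or some point lies in no red pair,
and then the pairs through that point form a blue cover. So this hypergraph has
$\disjTau=1$ and $\FdT\ge M/2$, which exceeds $7/3$ once $M\ge5$. To obtain
sharp bounds we must use far fewer covers. The following theorem, proved in
Section~4, is the main step.

\begin{theorem}\label{t:cover}
For every $k\ge2$ and $\gamma>0$ there is an integer $L\ge2$ such that the
following holds for all large $M$. There is a probability distribution on covers
such that, for every $k$-coloring of $\cV(M,L)$, a cover drawn from it misses
some color with probability at least
\[
 \omega=\exp\bigl(-(\lambda_k+\gamma)M/L\bigr).
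\]
\end{theorem}

We now sample covers, as in Erd\H{o}s's construction~\cite{E64} of small
non-$2$-colorable hypergraphs.

\begin{lemma}\label{l:sample}
In the setting of Theorem~\ref{t:cover}, there is a family $\cE$ of at most
$\lceil(|\cV|\ln k+1)/\omega\rceil$ covers such that $\disjTau(\cV,\cE)<k$.
\end{lemma}
\begin{Proof}
Draw that many covers independently. For a fixed $k$-coloring, the probability
that each of them contains all colors is at most $\exp(-|\cV|\ln k-1)$. There
are only $k^{|\cV|}$ colorings.
\end{Proof}

\begin{theorem}\label{t:hyper}
Fix $k\ge2$. The minimum number of edges of a hypergraph $H$ with
$\FdT(H)\ge f$ and $\disjTau(H)<k$ is $\bigl(\frac{k}{k-1}\bigr)^{(1+o(1))f}$ as
$f\to\infty$.
\end{theorem}
\begin{Proof}
If $\FdT(H)\ge f$, then every edge has at least $f$ vertices. So a random
coloring shows that at least $e^{\lambda_kf}/k$ edges are needed. Conversely,
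given $\gamma>0$, apply Lemma~\ref{l:sample} and Observation~\ref{o:stars} with
$M=\lceil Lf\rceil$. Since $|\cV|$ is polynomial in $f$, this uses at most
$e^{(\lambda_k+2\gamma)f}$ edges when $f$ is large.
\end{Proof}

\subsection{Back to Graphs}

\begin{lemma}\label{l:graph}
Let $\cE$ be a family of covers with $\disjTau(\cV,\cE)<k$. For every
$n\ge|\cV|+|\cE|+M$ there is a connected bipartite graph $G$ of order $n$ with
$\td(G)<k$ and $\FTD(G)\ge M/L$.
\end{lemma}
\begin{Proof}
Start with the incidence graph of $(\cV,\cE)$. Add a set $B$ of
$n-|\cV|-|\cE|$ vertices, each joined to all of $\cV$. Every total dominating
set contains a transversal of $(\cV,\cE)$, so $\td(G)<k$. Choose distinct
vertices $b_1,\dots,b_M$ of $B$. Each set $S_i\cup\{b_i\}$ is total dominating,
and no vertex lies in more than $L$ of these $M$ sets.
\end{Proof}

\begin{Proof}[Proof of Theorems~\ref{t:main} and~\ref{t:ratio}]
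The upper bounds are Observations~\ref{o:union} and~\ref{o:ratio}. For the lower
bounds, fix $\gamma>0$, take $L$ from Theorem~\ref{t:cover}, and put
$M=\lfloor L\ln n/(\lambda_k+2\gamma)\rfloor$. Then
$1/\omega\le n^{(\lambda_k+\gamma)/(\lambda_k+2\gamma)}$, while $|\cV|$ and $M$
are bounded by a power of $\ln n$. So for large $n$ the family $\cE$ of
Lemma~\ref{l:sample} satisfies $|\cV|+|\cE|+M\le n$. Lemma~\ref{l:graph} gives a
graph of order $n$ with $\td(G)<k$ and
$\FTD(G)\ge\ln n/(\lambda_k+2\gamma)-1$. As $\gamma$ is arbitrary,
Theorem~\ref{t:main} follows. The case $k=2$ gives the lower bound in
Theorem~\ref{t:ratio}.
\end{Proof}

\section{A Random Cover}

In this section we prove Theorem~\ref{t:cover}. Write $\lambda=\lambda_k$, and
choose constants in the following order:
\begin{itemize}
\item $\eps\in(0,1/10]$ with
 $(1+3\eps)\bigl((1+\eps)(\lambda+2\eps)+\eps\bigr)<\lambda+\gamma$;
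\item $\theta\in(0,1/2)$ with $3\theta\ln(e/\theta^2)\le\eps$;
\item $\eta\in(0,1)$ with $3\eta\ln(1/\theta)\le\eps$;
\item integers $R$ and $s$ with $e^{-\eps R}\le\eta/2$ and $s\ge32k/\eps^3$.
\end{itemize}
Put $L=\lfloor(1+3\eps)s\rfloor$ and $h=\lfloor L/2\rfloor\ge s/3$. The only
parameter that tends to infinity is $M$. Put
\[
 b=s/M,\qquad J=\lceil\sqrt M\,\rceil,\qquad u_t=e^{-\eps t},\qquad
 m_t=\lceil\eps u_tM/s\rceil .
\]

\subsection{The Construction}

The random cover is produced in three steps, none of which refers to a coloring.

\medskip\noindent\textbf{Step 1.}
Choose a list $(N_1,\dots,N_J)$ uniformly among all lists of $J$ subsets of
$[M]$, each of size at most $L+1$. The number of such lists is at most
$(M+1)^{(L+1)J}=e^{o(M)}$.

\medskip\noindent\textbf{Step 2.}
Let $W_0=[M]$, and perform rounds $t=0,\dots,R-1$. Round $t$ consists of $m_t$
independent \emph{draws} $(A,j)$. Here $A$ contains each point of $W_t$
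independently with probability $b/u_t$, and $j\in[J]$ is uniform and independent
of $A$. The draw \emph{produces} the set $A\cup N_j$. Obtain $W_{t+1}$ from
$W_t$ by deleting all the sets $A$ drawn in round~$t$. If a set of size more
than $L$ is ever produced, output the cover by singletons and stop.

\medskip\noindent\textbf{Step 3.}
By some fixed rule, partition $W_R$ and $[M]\setminus W_R$ separately into as
few \emph{blocks} of size at most $h$ as possible. Let $\ell$ be the total
number of blocks, so that $M/h\le\ell\le M/h+2$. The union of any two blocks
belongs to $\cV$. Do one of the following, each with probability $1/2$.
\begin{itemize}
\item \emph{Complete.} Pair each block inside $W_R$ with an independent,
 uniformly random other block. Output the unions of these pairs, together with
 all sets produced in Step~2.
\item \emph{Restart.} Choose, uniformly in turn, a block $z$, an integer $d$
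 with $0\le d\le\theta(\ell-1)$, and a set $E$ of $d$ blocks other than $z$.
 Pair each block outside $E\cup\{z\}$ with $z$. Pair each block of $E$ with an
 independent, uniformly random other block. Output just the unions of these
 pairs.
\end{itemize}
In every case the output is a cover.

\medskip
For the analysis, fix for each $M$ an arbitrary coloring $\chi\colon\cV\to[k]$.
Since this sequence of colorings is arbitrary, the estimates below hold
uniformly in $\chi$. For a color $c$, let
\[
 \cG_c=\{X\in\cV:\chi(X)\ne c\}.
\]

\subsection{Choosing the List}

Consider a random set of about $s$ points. Conditioning it to lie in $\cG_c$ can
make some points much less likely to appear, and then those points are hard to
cover. The first lemma removes this effect, for almost all points, by adding an
independent random set $N$.

\begin{lemma}\label{l:noise}
For large $M$ there are a color $c$, a set $Y\subseteq[M]$ of size $O(\sqrt M)$,
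and numbers $\alpha_v,\alpha'_v\in[0,1/2]$ for $v\in[M]$, with the following
properties. Let $A$ and $N$ be random sets that contain $v$ with probabilities
$\alpha_v$ and $\alpha'_v$ respectively, all choices being independent. Then:
\\
(a) $\rho:=\PP(A\cup N\in\cG_c)\ge(1-\eps)(1-1/k)$;
\\
(b) if $v\in Y$, then $\alpha_v=0$;
\\
(c) if $v\notin Y$, then $b/2\le\alpha_v\le2b$ and
$\PP(v\in A\mid A\cup N\in\cG_c)=b$.
\end{lemma}
\begin{Proof}
For $p\in(0,1)^M$, let $X$ contain each point $v$ independently with probability
$p_v$. Define
\[
 I_{c,v}(p)=\PP(X\cup\{v\}\in\cG_c)-\PP(X\setminus\{v\}\in\cG_c).
\]
This is a polynomial in $p$. The indicators $\one[v\in X]$ are independent, and
the covariance of $\one[v\in X]$ with $\one[X\in\cG_c]$ is
$p_v(1-p_v)I_{c,v}(p)$. So Bessel's inequality gives, for each color $c$,
\begin{equation}\label{e:bessel}
 \sum_v p_v(1-p_v)\,I_{c,v}(p)^2\le\mathrm{Var}\bigl(\one[X\in\cG_c]\bigr)\le\tfrac14 .
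\end{equation}

Put $I_v(p)=\max_c|I_{c,v}(p)|$. Let $\psi\colon[0,\infty)\to[0,1]$ be
continuous, equal to $0$ on $[0,\eps/8]$ and to $1$ on $[\eps/4,\infty)$. Apply
Brouwer's theorem to the box $[(1+\eps)b,\,(1+\eps)b+M^{-1/2}]^M$ to obtain a
vector $p$ with
\[
 p_v=(1+\eps)b+M^{-1/2}\,\psi(I_v(p))\qquad\text{for all }v.
\]
Fix this $p$. For large $M$, all $p_v$ are at most $1/2$. Summing
(\ref{e:bessel}) over the colors gives
\begin{equation}\label{e:mass}
 \sum_{v\,:\,I_v>\eps/8}p_v\le\frac{32k}{\eps^2}\le\eps s .
\end{equation}
Let $Y=\{v:I_v\ge\eps/4\}$. Each $v\in Y$ has $p_v\ge M^{-1/2}$, so
$|Y|=O(\sqrt M)$ by (\ref{e:mass}).

A point with $I_v\le\eps/8$ has $p_v=(1+\eps)b$. Hence (\ref{e:mass}) also gives
$\EE|X|\le(1+2\eps)s$. The variance of $|X|$ is at most $2s$, so Chebyshev's
inequality gives $\PP(|X|>L)\le2/(\eps^2s)\le\eps$. Since
$\sum_c\PP(X\in\cG_c)=(k-1)\PP(|X|\le L)$, there is a color $c$ with
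\[
 \rho:=\PP(X\in\cG_c)\ge(1-\eps)(1-1/k)\ge0.45 .
\]

For $v\notin Y$, let $\rho_v=\PP(X\cup\{v\}\in\cG_c)=\rho+(1-p_v)I_{c,v}$. Then
$|\rho_v-\rho|\le\eps/4$, and therefore $(1+\eps)^{-1}\le\rho_v/\rho\le1+\eps$.
Put $\alpha_v=b\rho/\rho_v$ for $v\notin Y$, and $\alpha_v=0$ for $v\in Y$. In
both cases $\alpha_v\le(1+\eps)b\le p_v$. So we may define
$\alpha'_v\in[0,p_v]$ by $(1-\alpha_v)(1-\alpha'_v)=1-p_v$. Now $A\cup N$ has
the same law as $X$, which gives (a). Given $v\in A$, it has the same law as
$X\cup\{v\}$. Thus for $v\notin Y$ the conditional probability in (c) equals
$\alpha_v\rho_v/\rho=b$.
\end{Proof}

Keep $c$ and $\rho$ from Lemma~\ref{l:noise}. We next replace the random set $N$
by a short list. For $A\subseteq[M]$, put $\beta(A)=b^{|A|}(1-b)^{M-|A|}$.

\begin{lemma}\label{l:weights}
There are a list $(N_1,\dots,N_J)$ as in Step~1, a nonnegative function $\kappa$
on subsets of $[M]$, and a constant $C$ independent of $M$ and $\chi$, such that
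the function
\[
 w(A)=\kappa(A)\cdot\frac{|\{j\in[J]:A\cup N_j\in\cG_c\}|}{J}
\]
has the following properties.
\\
(a) If $w(A)>0$, then $|A|\le L$ and $C^{-1}\le\kappa(A)\le C$.
\\
(b) $\sum_A\beta(A)w(A)=1+o(1)$.
\\
(c) $\sum_v\bigl|\sum_{A\ni v}\beta(A)w(A)-b\bigr|=o(1)$.
\\
(d) $\sum_{A:\,w(A)>0}\beta(A)w(A)\ln\kappa(A)\le\ln(1/\rho)+o(1)$.
\end{lemma}
\begin{Proof}
Define
\[
 \kappa(A)=\frac1\rho\prod_{v\in A}\frac{\alpha_v}{b}\prod_{v\notin A}\frac{1-\alpha_v}{1-b}.
\]
This vanishes if $A$ meets $Y$. If $A$ avoids $Y$ and $|A|\le L$, then
$\kappa(A)$ lies between two positive constants, because $bM=s$ and
$b/2\le\alpha_v\le2b$ for $v\notin Y$. So (a) holds for every list.

For a fixed set $A$, let $\varphi(A)=\PP(A\cup N\in\cG_c)$, and put
$\mu(A)=\beta(A)\kappa(A)\varphi(A)$. Then $\mu$ is the law of the random set
$A$ of Lemma~\ref{l:noise}, conditioned on $A\cup N\in\cG_c$. So $\mu$ has total
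mass $1$, and $\sum_{A\ni v}\mu(A)$ equals $b$ for $v\notin Y$ and $0$ for
$v\in Y$. Consequently the mean of $\ln\kappa$ under $\mu$ is
\[
 \ln\frac1\rho
 +\sum_{v\notin Y}\Bigl(b\ln\frac{\alpha_v}{b}+(1-b)\ln\frac{1-\alpha_v}{1-b}\Bigr)
 +|Y|\ln\frac1{1-b}.
\]
Each summand is at most $0$, by the inequality $\ln x\le x-1$. The last term is
$O(|Y|b)=o(1)$. Hence (b), (c) and (d) hold with $\mu$ in place of $\beta w$.

Now let $N_1,\dots,N_J$ be independent copies of $N$, and let
$\widetilde\varphi(A)$ be the proportion of indices $j$ with
$A\cup N_j\in\cG_c$. For each $A$ we have
$\EE|\widetilde\varphi(A)-\varphi(A)|\le J^{-1/2}$. So some outcome satisfies
\[
 \sum_A\beta(A)\,|\widetilde\varphi(A)-\varphi(A)|\le J^{-1/2}=o(1).
\]
If a set $N_j$ has more than $L+1$ elements, replace it by a subset of size
$L+1$; this does not change $\widetilde\varphi$. For the resulting list,
$\sum_A|\beta(A)w(A)-\mu(A)|=o(1)$. Both $\beta w$ and $\mu$ are supported on
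sets of size at most $L$ on which $|\ln\kappa|$ is bounded. So (b), (c) and (d)
follow.
\end{Proof}

\subsection{Covering Most Points}

Say that Step~2 \emph{succeeds} if all the sets it produces lie in $\cG_c$ and
$|W_R|\le\eta M$. We bound the probability of success by comparing Step~2 with a
biased process that almost always succeeds. The analysis of the biased process
is a version of the nibble of R\"odl~\cite{R}. The nibble has been used in a
similar way to count nearly perfect matchings; see for example Luria~\cite{Lu}.

\begin{lemma}\label{l:nibble}
If the list of Lemma~\ref{l:weights} is chosen in Step~1, then Step~2 succeeds
with probability at least
$\exp\bigl(-(1+\eps)(\lambda+2\eps)M/s-o(M)\bigr)$.
\end{lemma}
\begin{Proof}
Given $W_t$, a draw in round $t$ has first coordinate $A\subseteq W_t$ with
probability
\[
 \beta_t(A)=(b/u_t)^{|A|}(1-b/u_t)^{|W_t|-|A|}.
\]
Put $Z_t=\sum_{A\subseteq W_t}\beta_t(A)w(A)$. In the \emph{biased process}, the
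draws of round $t$ are still independent given $W_t$, but the probability of the
draw $(A,j)$ is multiplied by
\begin{equation}\label{e:tilt}
 \kappa(A)\,\one[A\cup N_j\in\cG_c]\,/\,Z_t .
\end{equation}
If $Z_t=0$, the round is left unbiased. When $Z_t>0$, a biased draw has first
coordinate $A$ with probability $\beta_t(A)w(A)/Z_t$. We write $\PP^*$ and
$\EE^*$ for probability and expectation in the biased process, and $\avg_S$ for
the average over all $r$-subsets $S$ of $[M]$.

We show by induction on $t\le R$ that
\begin{equation}\label{e:quasi}
 \avg_S\bigl|\PP^*(S\subseteq W_t)-u_t^{\,r}\bigr|=o(1)
 \qquad\text{for every fixed }r\ge1 .
\end{equation}
This is trivial for $t=0$. Assume it holds for some $t$, and write $W=W_t$ and
$u=u_t$.

\medskip\noindent\emph{Averages over $W$.}
Let $F$ be a non-random function on $r$-sets, bounded by a constant. We claim
that
\begin{equation}\label{e:avg}
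 \EE^*\Bigl|\avg_S F(S)\bigl(u^{-r}\one[S\subseteq W]-1\bigr)\Bigr|=o(1),
\end{equation}
uniformly in $F$. This is trivial for $r=0$. For $r\ge1$, the second moment of
this average is the mean, over pairs $S,S'$ of $r$-sets, of $F(S)F(S')$ times
\[
 u^{-2r}\PP^*(S\cup S'\subseteq W)-u^{-r}\PP^*(S\subseteq W)-u^{-r}\PP^*(S'\subseteq W)+1 .
\]
Almost all pairs are disjoint. So by (\ref{e:quasi}) for $r$ and $2r$, the mean
absolute value of this expression is $o(1)$. This proves (\ref{e:avg}).

Taking $r=1$ and $F=1$ shows that $|W|=(u+o(1))M$ with probability $1-o(1)$. In
that case both $(1-b/u)^{|W|}$ and $(1-b)^M$ tend to $e^{-s}$. Hence
\begin{equation}\label{e:beta}
 \beta_t(A)=(1+o(1))\,u^{-|A|}\beta(A)
\end{equation}
uniformly over $A\subseteq W$ with $|A|\le L$. The value $\beta(A)$ depends only
on $|A|$, and the $r$-sets have total $\beta$-weight at most $1$. So we may
apply (\ref{e:avg}), for each size $r\le L$, to the functions $w$ and
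$w\ln\kappa$ (the latter being $0$ where $w=0$). With (\ref{e:beta}) and
Lemma~\ref{l:weights}, this shows that with probability $1-o(1)$,
\begin{equation}\label{e:Z}
 Z_t=1+o(1)\qquad\text{and}\qquad
 \frac1{Z_t}\sum_{A\subseteq W}\beta_t(A)w(A)\ln\kappa(A)\le\ln\frac1\rho+o(1).
\end{equation}

\medskip\noindent\emph{Covering rates.}
For each point $v$, define
\[
 d_v=\frac1b\sum_{A\ni v}\beta(A)w(A),\qquad
 D_v=\frac1b\sum_{A\ni v}\beta(A)w(A)\,u^{-(|A|-1)}\,\one[A\setminus\{v\}\subseteq W].
\]
Note that $\beta(S\cup\{v\})/b=\beta(S)/(1-b)$ when $v\notin S$. Thus $D_v$ is
bounded by a constant. Apply (\ref{e:avg}), for each $r<L$, to the function that
equals $w(S\cup\{v\})$ when $v\notin S$ and $0$ otherwise. This gives
$\EE^*|D_v-d_v|=o(1)$, uniformly in $v$. By Lemma~\ref{l:weights}(c), the
average of $|d_v-1|$ over all points is $o(1)$. Therefore
\begin{equation}\label{e:D}
 \frac1M\sum_v\EE^*|D_v-1|=o(1).
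\end{equation}

\medskip\noindent\emph{The next round.}
Suppose $t<R$, and condition on a set $W$ for which (\ref{e:beta}) and
(\ref{e:Z}) hold. The first coordinate of a biased draw contains a given
$v\in W$ with probability $(1+o(1))(b/u)D_v$. It contains two given points with
probability at most $(C/Z_t)(b/u)^2=O(M^{-2})$. Also $m_tb/u=\eps+o(1)$. So a
given $r$-set $S\subseteq W$ is contained in $W_{t+1}$ with conditional
probability
\[
 \Bigl(1-(1+o(1))\frac bu\sum_{v\in S}D_v+O(M^{-2})\Bigr)^{m_t}
 =\exp\Bigl(-\eps\sum_{v\in S}D_v\Bigr)+o(1).
\]
This differs from $e^{-\eps r}$ by at most $\eps\sum_{v\in S}|D_v-1|+o(1)$. By
(\ref{e:D}), it follows that
\[
 \avg_S\bigl|\PP^*(S\subseteq W_{t+1})-e^{-\eps r}\,\PP^*(S\subseteq W_t)\bigr|=o(1).
\]
Hence (\ref{e:quasi}) holds for $t+1$, and the induction is complete.

\medskip\noindent\emph{Removing the bias.}
There are only $R$ rounds. So with $\PP^*$-probability $1-o(1)$, the estimates
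(\ref{e:Z}) hold in every round, and $|W_R|=(u_R+o(1))M\le\eta M$. In that case
every produced set lies in $\cG_c$, and Step~2 succeeds. Given $W_t$ with
$Z_t>0$, the values $\ln\kappa(A)$ of the $m_t$ draws are independent and
bounded. By (\ref{e:Z}) and Chebyshev's inequality, with probability $1-o(1)$
their sum is at most $m_t(\ln(1/\rho)+o(1))$.

Thus there is a set of successful outcomes, of $\PP^*$-probability at least
$1/2$, on which the product of all the factors (\ref{e:tilt}) is at most
$\exp\bigl(m\ln(1/\rho)+o(M)\bigr)$, where $m=\sum_{t<R}m_t$. In the unbiased
process this set has probability at least
$\frac12\exp\bigl(-m\ln(1/\rho)-o(M)\bigr)$. Finally,
\[
 m\le\frac{\eps}{1-e^{-\eps}}\cdot\frac Ms+R\le(1+\eps)\frac Ms+R,
\]
and $\ln(1/\rho)\le\lambda+2\eps$ by Lemma~\ref{l:noise}(a).
\end{Proof}

\subsection{Covering the Remaining Points}

It may be impossible to cover $W_R$ without using the color $c$. For instance,
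every set containing a certain point might have that color. The restart option
deals with such colorings.

\begin{lemma}\label{l:finish}
Given any successful outcome of Step~2, the cover output in Step~3 misses some
color with probability at least $\exp\bigl(-\eps M/s-o(M)\bigr)$.
\end{lemma}
\begin{Proof}
There are two \emph{kinds} of pairs of blocks: those whose union has color $c$,
and the others. Let $d$ be the minimum, over all blocks and both kinds, of the
number of pairs of that kind containing that block.

Suppose $d\ge\theta(\ell-1)$. In the completion, each block inside $W_R$ forms a
union of color other than $c$ with probability at least $\theta$. There are at
most $\eta M/h+1$ such blocks. So the completion misses $c$ with probability at
least
\[
 \theta^{\,\eta M/h+1}\ge\theta\,e^{-\eps M/s},
\]
by the choice of $\eta$ and since $h\ge s/3$.

Suppose instead that $x:=d/(\ell-1)<\theta$. Let $z$ be a block that lies in
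exactly $d$ pairs of one kind, and let $E$ be the set of its partners in these
pairs. All other pairs containing $z$ are of the second kind. The restart
chooses this $z$, $d$ and $E$ with probability at least
\[
 \ell^{-2}\binom{\ell-1}{d}^{-1}\ge\ell^{-2}(x/e)^d,
\]
where $0^0=1$. By the minimality of $d$, each block of $E$ then forms a pair of
the second kind with probability at least $x$. If they all do, then every pair
in the cover is of the same kind. Such a cover misses either the color $c$ or
all the other colors. The function $y\ln(e/y^2)$ is increasing on $(0,1/2)$. So
this outcome has probability at least
\[
 \ell^{-2}(x^2/e)^d\ge\ell^{-2}\exp\bigl(-\ell\,\theta\ln(e/\theta^2)\bigr)
 \ge\exp\bigl(-\eps M/s-o(M)\bigr),
\]
by the choice of $\theta$ and since $\ell\le3M/s+2$.

In either case, the relevant option is taken with probability $1/2$.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{t:cover}]
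Step~1 chooses the list of Lemma~\ref{l:weights} with probability $e^{-o(M)}$.
By Lemmas~\ref{l:nibble} and~\ref{l:finish}, the random cover therefore misses a
color with probability at least
\[
 \exp\Bigl(-\bigl((1+\eps)(\lambda+2\eps)+\eps\bigr)\frac Ms-o(M)\Bigr).
\]
We have $M/s\le(1+3\eps)M/L$. By the choice of $\eps$, the bound is at least
$\omega$ for large $M$.
\end{Proof}

\section{Graphs of Large Girth}

We now prove Theorem~\ref{t:girth}, using the deletion method of
Erd\H{o}s~\cite{E59}. Recall that a \emph{$T$-fold lift} of a graph replaces
each vertex by a \emph{fiber} of $T$ vertices, and each edge by a perfect
matching between the two fibers. We use the standard fact that every finite
graph has a finite lift of girth at least $g$. Taking disjoint copies, we can
make $T$ arbitrarily large.

\medskip
\begin{Proof}[Proof of Theorem~\ref{t:girth}]
The upper bound is Observation~\ref{o:local}. For the lower bound, fix
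$\gamma>0$, take $L$ from Theorem~\ref{t:cover}, and put
\[
 M=\lfloor L\ln\Delta/(\lambda_k+2\gamma)\rfloor,\qquad
 D=\lceil9|\cV|(\ln k)/\omega\rceil .
\]
We take $\Delta$ large enough that $2D+M+|\cV|\le\Delta$ and
$|\cV|e^{-D/3}\le\omega/16$. We then keep $\Delta$ fixed and let $T$ be large.

Let $\Gamma$ be a $T$-fold lift, of girth at least $g$, of the complete
bipartite graph with parts $\cV$ and $\{b_1,\dots,b_M\}$. Let $U$ be the union of
the fibers over $\cV$. Add $DT$ \emph{new} vertices, independently, as follows.
For each one, draw a cover from the distribution of Theorem~\ref{t:cover}. For
each member of the cover, join the new vertex to an independent, uniformly random
vertex in the fiber of that member.

Fix a $k$-coloring of $U$. Choosing one random vertex from each fiber induces a
$k$-coloring of $\cV$. So the neighborhood of each new vertex misses a color with
probability at least $\omega$. By Chernoff's inequality, fewer than
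$\omega DT/2$ new vertices have this property with probability at most
$e^{-\omega DT/8}\le k^{-9T|\cV|/8}$. There are $k^{T|\cV|}$ colorings of $U$.
Hence, with probability tending to $1$ as $T\to\infty$, every coloring of $U$
leaves at least $\omega DT/2$ new vertices whose neighborhoods miss a color.

Delete each new vertex that lies on a cycle of length less than $g$, or that has
a neighbor with more than $2D$ new neighbors. A cycle of length less than $g$
through exactly $a\ge1$ new vertices consists of these vertices and $a$ short,
possibly trivial, paths of $\Gamma$. There are $O(T^{2a})$ choices for these,
and each gives a cycle with probability at most $T^{-2a}$. So the expected
number of such cycles is bounded independently of $T$. The number of new
neighbors of a vertex of $U$ is binomial with mean at most $D$, so it is at least
$2D$ with probability at most $e^{-D/3}$. The same bound holds if one new vertex
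is left out of the count. Thus the expected number of deleted vertices is at
most
\[
 DT|\cV|e^{-D/3}+O(1)\le\omega DT/8
\]
for large $T$. By Markov's inequality, with probability at least $3/4$ fewer than
$\omega DT/2$ vertices are deleted.

Take an outcome with both properties, and let $G$ be the graph that remains. It
has girth at least $g$ and maximum degree at most $2D+M+|\cV|\le\Delta$. Under
every $k$-coloring, the neighborhood of some remaining new vertex misses a color,
so $\td(G)<k$. For each point $i$, the union of the fibers over
$S_i\cup\{b_i\}$ is total dominating, and no vertex lies in more than $L$ of
these sets. Therefore $\FTD(G)\ge M/L\ge\ln\Delta/(\lambda_k+2\gamma)-1$. As
$\gamma$ is arbitrary, the theorem follows.
\end{Proof}

\section{Open Questions}

Our graphs are far from regular. This cannot be avoided when $k=2$, since
Thomassen~\cite{T} showed that every $r$-regular graph with $r\ge4$ has
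$\td(G)\ge2$. So the original example of Goddard and Henning might still be
extremal among regular graphs.

\begin{question}
Does every cubic graph $G$ with $\td(G)=1$ have $\FTD(G)\le7/3$?
\end{question}

For the ordinary domatic number, a vertex can supply one missing color to its
own closed neighborhood, and we expect this to change the constants. It would be
interesting to find the analogue of Theorem~\ref{t:main}. One can also ask for a
sharper error term in Theorem~\ref{t:hyper}.

\begin{question}
Is there a non-$2$-colorable hypergraph $H$ with $\FdT(H)\ge f$ and only
$f^{O(1)}2^f$ edges?
\end{question}

Finally, Goddard and Henning~\cite{GH} conjectured that every planar
triangulation of minimum degree at least~$4$ has $\td(G)\ge3$. We have not been
able to prove or disprove this. The constructions of the present paper need
large minimum degree, and so say nothing about it.

\end{document}
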